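\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EF}{\mathcal{E}_F}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Exponential functionals in a correlated environment]{Exponential functionals in a correlated Gaussian environment: the five regimes and the limits of their universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I_t$ be the exponential functional of a drifted Gaussian process with stationary increments, and let $F$ decay polynomially. When the increments are independent, $\E[F(I_t)]$ follows one of five regimes, which govern extinction in a random environment. We determine how much memory this classification tolerates. Under one integral condition on the spectral density we obtain exact asymptotics in all five regimes, with a new factor in the intermediately subcritical one. For positively correlated environments, we prove that the weakly subcritical $t^{-3/2}$ law holds \emph{if and only if} the tail of the covariance is square integrable. For covariances of order $u^{-3/2}$, the exponent $3/2$ is replaced by an explicit exponent which takes all values in $(3/2,\infty)$. For slower decay the correction is a stretched exponential. We apply the results to branching processes and to diffusions in a random potential.
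\end{abstract}

\section{Introduction and main results}

Let $X=(X_t,t\in\R)$ be a continuous centred Gaussian process with stationary increments and $X_0=0$. We assume that it has a spectral density, that is, an even function $f\ge0$ such that
\[
v(t):=\Var X_t=\frac1{2\pi}\int_\R\frac{|e^{i\lambda t}-1|^2}{\lambda^2}f(\lambda)\,\ud\lambda .
\]
Brownian motion with variance $\sigma^2$ corresponds to $f\equiv\sigma^2$. For $\mu\in\R$ we put $\xi_t=X_t-\mu t$, and we study the large time behaviour of
\[
\EF(t):=\E[F(I_t)],\qquad I_t:=\int_{[0,t]}e^{-\xi_u}\,\nu(\ud u).
\]
Here $\nu$ is either Lebesgue measure or counting measure on $\mathbb Z$. In the second case $t$ is an integer. This case covers all stationary Gaussian sequences with a spectral density: take for $f$ its periodic extension.

Such expectations are the survival probabilities of branching processes in a random environment. For L\'evy processes with exponential moments, Palau, Pardo and Smadi \cite{PPS} and Li and Xu \cite{LX} showed that there are five regimes; see also \cite{BH,PS}. Three of them are subcritical, and in these an exponential rate is multiplied by $1$, $t^{-1/2}$ or $t^{-3/2}$. The same three factors appear for i.i.d.\ environments in discrete time \cite{GL,GKV,ABKV}, and for environments driven by a finite Markov chain \cite{GLL}. A related $n^{-3/2}$ theorem holds for H\"older observables of hyperbolic systems \cite{GQX}. All these works rely on independence or on a spectral gap.

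It is natural to ask whether these factors survive when the environment has a longer memory. For Gaussian environments, the critical case $\mu=0$ has been studied in \cite{M,ADGP,CG}. With a negative drift, logarithmic asymptotics for the probability of staying positive are available from queueing theory \cite{MMNU}, but they do not see the polynomial factors. We know of no earlier result on these factors when correlations decay polynomially. One might expect summable correlations to be harmless, since the environment then rescales to Brownian motion. We show that this is false, and we find the exact threshold.

Our hypothesis concerns only low frequencies:
\begin{equation}\tag{\bf H}
\int_{-1}^1\frac{(\sqrt{f(\lambda)}-\sigma)^2}{\lambda^2}\,\ud\lambda<\infty\qquad\text{for some }\sigma>0 .
\end{equation}
It implies $v(t)\sim\sigma^2t$. It imposes no sign or monotonicity on the correlations. For $\mu>0$ we set
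\[
\tau=\frac{\mu}{\sigma^2},\qquad \rho_t=\inf_{\theta\ge0}\E[e^{\theta\xi_t}]=\exp\Big\{-\frac{\mu^2t^2}{2v(t)}\Big\},\qquad
\Gamma_t=\int_1^t\frac{\Cov(X_u,X_t)-\sigma^2u}{u^{3/2}}\,\ud u .
\]
Throughout, $F:(0,\infty)\to(0,\infty)$ is continuous and $F_0(x):=x^pF(x)$ is bounded, for some $p>0$.

\begin{theorem}\label{T1}
Assume {\bf(H)}. There are constants $c_1,c_2,c_3\in(0,\infty)$ such that, as $t\to\infty$:
\begin{enumerate}
\item[i)] If $\mu<0$, then $\EF(t)\to\E[F(I_\infty)]>0$.
\item[ii)] If $\mu=0$, then $\EF(t)\sim c_1t^{-1/2}$.
\item[iii)] Suppose that $\mu>0$.
\begin{enumerate}
\item[a)] If $\mu>p\sigma^2$ and $F_0(\infty)=\mathbf k>0$, then
\[
\EF(t)\sim\mathbf k\,\E\Big[\Big(\int_{[0,\infty)}e^{\xi_u+\frac p2(v(u)+\sigma^2u)}\nu(\ud u)\Big)^{-p}\Big]\,\E[e^{p\xi_t}].
\]
\item[b)] If $\mu=p\sigma^2$ and $F_0(\infty)=\mathbf k>0$, then $\Gamma_t=O(\sqrt{\log t})$ and
\[
\EF(t)\sim c_2\,t^{-1/2}\exp\Big\{-\frac{p\,\Gamma_t}{\sigma\sqrt{2\pi}}\Big\}\,\E[e^{p\xi_t}].
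\]
\item[c)] If $\mu<p\sigma^2$, then $\EF(t)\sim c_3\,t^{-3/2}\rho_t$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The main content is in iii)-b) and iii)-c). We next show that {\bf(H)} cannot be improved. Call the environment \emph{positively correlated} if $v$ is convex on $[0,\infty)$ and $v(t)/t\to\sigma^2\in(0,\infty)$. Then $v''=2r$ for a finite measure $r\ge0$ on $(0,\infty)$, which is the covariance of the increments. For a stationary sequence, the definition says that the covariances are non-negative and summable. Put
\[
\bar r(u)=r((u,\infty)),\qquad g(t)=\sigma^2t-v(t)=2\int_0^t\bar r(u)\,\ud u .
\]

\begin{theorem}\label{T2}
Let the environment be positively correlated. Then {\bf(H)} is equivalent to
\begin{equation}\label{L2}
\int_0^\infty\bar r(u)^2\,\ud u<\infty .
\end{equation}
\begin{enumerate}
\item[i)] Let $0<\mu<p\sigma^2$ and let $F$ be bounded. Then $t^{3/2}\EF(t)/\rho_t$ has a positive limit if and only if \eqref{L2} holds. If \eqref{L2} fails, its lower limit is $0$.
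\item[ii)] Under \eqref{L2}, $\Gamma_t=-\frac12\int_1^tg(u)u^{-3/2}\ud u+o(1)$. Hence, in case iii)-b) of Theorem \ref{T1}, $\sqrt t\,\EF(t)/\E[e^{p\xi_t}]$ converges if $\int\sqrt u\,r(\ud u)<\infty$, and tends to $\infty$ otherwise.
\end{enumerate}
\end{theorem}

The two thresholds differ. For a covariance of order $u^{-3/2}(\log u)^{-b}$ with $1/2<b\le1$, the $t^{-3/2}$ law holds while the $t^{-1/2}$ law of the intermediate regime fails.

Our last result describes what replaces $t^{-3/2}$. For $\gamma\in\R$, let $\vartheta(\gamma)$ be the principal Dirichlet eigenvalue of $-\frac12(\partial_x^2-x\partial_x)$ on $(\gamma,\infty)$. This is Breiman's exponent for a square root boundary \cite{B}, and $\vartheta(0)=1/2$.

\begin{theorem}\label{T3}
Let the environment be positively correlated, with $\bar r(u)\sim c_0u^{-\delta}$, $c_0>0$. Let $0<\mu<p\sigma^2$, and let $F$ be bounded, with $F(x)\ge c(1+x)^{-q}$ for some $c,q>0$.
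\begin{enumerate}
\item[i)] If $\delta=1/2$, then, with $\gamma=2\mu c_0/\sigma^3$,
\[
\EF(t)=\rho_t\,t^{-\frac12-\vartheta(\gamma)-\vartheta(-\gamma)+o(1)} .
\]
As $\gamma$ ranges over $(0,\infty)$, the number $\frac12+\vartheta(\gamma)+\vartheta(-\gamma)$ ranges over $(3/2,\infty)$.
\item[ii)] If $0<\delta<1/2$, then $-\log(\EF(t)/\rho_t)\asymp t^{1-2\delta}$.
\end{enumerate}
\end{theorem}

Let us explain the mechanism. When the increments are correlated, the Esscher transform does not remove the drift exactly. It leaves a curved mean, of size $g(u)$ at distance $u$ from the ends of $[0,t]$. The effect of such a curve on staying positive is classically measured by $\int g(u)u^{-3/2}\ud u$ \cite{U}, and this is what happens in the intermediate regime. In the weakly subcritical regime the path must be low at both ends. The curve hinders it at one end and helps it at the other, and the two first order effects cancel by time reversal. What remains is of second order, which explains the square in \eqref{L2}.

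To prove Theorem \ref{T1} we write $X$ as a Brownian motion plus a coboundary, in the spirit of Gordin's method, and use a Bismut-type decomposition of this Brownian motion. Convexity replaces the Markov property throughout. Log-concavity was used for a related problem with a random wall in \cite{MM}. The arguments are specific to Gaussian environments, and do not cover the jump processes of \cite{PPS,LX}.

Section 2 contains the applications and Section 3 the proofs. The classical facts (A1)--(A5) that we use are stated in the Appendix.

\section{Applications}

\subsection{Branching processes}
Let $\beta\in(0,1]$, and let $\zeta$ be a continuous state branching process with mechanism $c_\beta\lambda^{1+\beta}$, started from $z>0$ and independent of $\xi$. The stable branching process in the environment $\xi$ is $Z_t=e^{\xi_t}\zeta(\int_0^te^{-\beta\xi_u}\ud u)$. As in the L\'evy case \cite{PPS},
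\[
\P(Z_t>0\mid\xi)=1-\exp\Big\{-z\Big(\beta c_\beta\int_0^te^{-\beta\xi_u}\ud u\Big)^{-1/\beta}\Big\}.
\]
In discrete time, let $Z_0=1$ and let the offspring law in generation $n$ be geometric with mean $e^{\xi_n-\xi_{n-1}}$. This is the model of \cite{ADGP} with a drift added, and $\P(Z_n>0\mid\xi)=(\sum_{k=0}^ne^{-\xi_k})^{-1}$.

\begin{proposition}\label{P1}
In both models, under {\bf(H)}, the survival probability $\P(Z_t>0)$ has a positive limit if $\mu<0$. Otherwise it is equivalent to a positive constant times
\[
\begin{array}{ll}
t^{-1/2}&\text{if }\mu=0,\\
t^{-3/2}\rho_t&\text{if }0<\mu<\sigma^2,\\
t^{-1/2}e^{-\Gamma_t/(\sigma\sqrt{2\pi})}\,\E[e^{\xi_t}]\quad&\text{if }\mu=\sigma^2,\\
\E[e^{\xi_t}]&\text{if }\mu>\sigma^2.
\end{array}
\]
For a positively correlated environment with $0<\mu<\sigma^2$, the second line holds if and only if \eqref{L2} does, and the conclusions of Theorem \ref{T3} hold for $\P(Z_t>0)$.
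\end{proposition}

\begin{proof}
In the first model, apply the theorems to $\beta\xi$, with $F(x)=1-\exp\{-z(\beta c_\beta x)^{-1/\beta}\}$ and $p=1/\beta$. The quantities $\rho_t$, $\gamma$ and $p\Gamma_t/\sigma$ computed for $\beta\xi$ do not depend on $\beta$. In the second model take $F(x)=1/(x\vee1)$ and $p=1$.
\end{proof}

\subsection{Diffusions in a random potential}
Consider a diffusion started from $0$ in a potential $\mathcal V$, with $\mathcal V(x)=-\xi_x$ for $x\ge0$. Suppose that $\tilde I=\int_{-\infty}^0e^{\mathcal V(x)}\ud x$ is independent of $\xi$ and integrable. The probability that the diffusion ever exceeds $t$ is $\EF(t)$, where $F(x)=\E[\tilde I/(\tilde I+x)]$; see \cite{KT,PPS}. Since $F(x)\asymp(1+x)^{-1}$ and $xF(x)\to\E[\tilde I]$, all conclusions of Proposition \ref{P1} hold for the tail of the maximum.

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

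We take $t$ large, and write $\jb u=1+|u|$ and $u^*=\min(u,t-u)$. The scalar product and norm of $L^2(\R)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The constants $c,C>0$ do not depend on $t$ and may change from line to line.

\subsection{A change of measure}
Assume {\bf(H)}. Let $a\in L^2(\R)$ be the real odd function with Fourier transform $(\sqrt{f(\lambda)}\mathbf 1_{\{|\lambda|\le1\}}-\sigma)/(i\lambda)$. The frequencies $|\lambda|\le1$ contribute the transform of an integrable function, and the others contribute a sine integral. So $a$ is bounded and tends to $0$ at infinity.

Let $B$ be a two-sided Brownian motion and $Y_u=\int a(u-w)\,\ud B_w$. Let $V$ be an independent stationary Gaussian process with spectral density $f(\lambda)\lambda^{-2}\mathbf 1_{\{|\lambda|>1\}}$. Comparing spectral densities, we may assume that
\[
X_u=\sigma B_u+(Y_u-Y_0)+(V_u-V_0).
\]
The first two terms add up to a band-limited, hence smooth, process. So $V$ has a continuous version. The covariances of $Y$ and $V$ tend to $0$ at infinity. Because $a$ is odd,
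\begin{equation}\label{rev}
(B_{t-u}-B_t,Y_{t-u},V_{t-u})_{u\in\R}\ \text{ has the law of }\ (B_u,Y_u,V_u)_{u\in\R}.
\end{equation}

We have $Y_t-Y_0=\int\kappa_t\,\ud B$ with $\kappa_t(w)=a(t-w)+a(w)$. Oddness also gives $(\mathbf 1_{[0,u]},\kappa_t)=(\mathbf 1_{[0,t]},\kappa_u)$. Hence, for $0\le u\le t$,
\begin{equation}\label{cov}
\Cov(X_u,X_t)=\sigma^2u+2\sigma\int_0^u\kappa_t(w)\,\ud w+O(1),
\end{equation}
where the last term converges as $t\to\infty$ for fixed $u$. Since $\int_0^t|a|=o(\sqrt t)$, we get $v(t)=\sigma^2t+o(\sqrt t)$. Therefore $\E[e^{\tau\xi_t}]/\rho_t=\exp\{\tau^2(v(t)-\sigma^2t)^2/2v(t)\}\to1$.

Let $\tau=\mu/\sigma^2\ge0$, and shift $\ud B$ by $h=\tau(\sigma\mathbf 1_{[0,t]}-\kappa_t)$. For $u\in[0,t]$, this adds $\mu u-\tau(\kappa_u,\kappa_t)$ to $X_u$. The Cameron--Martin formula gives
\begin{equation}\label{CM}
\EF(t)=e^{-\|h\|^2/2}\,\E\big[e^{-\tau\sigma B_t+\tau(Y_t-Y_0)}F(J_t)\big],\qquad
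J_t=\int_{[0,t]}e^{-X_u+\epsilon_t(u)}\nu(\ud u),
\end{equation}
with $\epsilon_t(u)=\tau(\kappa_u,\kappa_t)$. The functions $\epsilon_t$ are uniformly bounded, and both $\epsilon_t(u)$ and $\epsilon_t(t-u)$ converge for fixed $u$. Expanding $\|h\|^2$ and $v(t)$, we find
\begin{equation}\label{norm}
e^{-\|h\|^2/2}=\E[e^{\tau\xi_t}]\exp\big\{-\tau^2\|\kappa_t\|^2-\tfrac{\tau^2}2\Var(V_t-V_0)\big\}\sim c\,\E[e^{\tau\xi_t}].
\end{equation}

\subsection{Excursions and meanders}
For $s,s'>0$, let $\P_{s,s'}$ be the law under which $e_u:=B_u-B_{-s}$ is a Brownian excursion on $[-s,t+s']$. In this case we set $L=s+t+s'$. Let $\Q_s$ be the law under which $e$ is a Brownian meander on $[-s,t]$, and then set $L=s+t$. Outside these intervals $B$ has independent Brownian increments. In all cases $B_0=0$, and $V$ is independent of $B$ and keeps its law. We write $\P_{s,s'}[\cdot]$ and $\Q_s[\cdot]$ for expectations.

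Fix a continuous probability density $\omega$, supported on $[0,1]$ and positive on $(0,1)$. Put $\omega_t=\omega(\min_{[0,t]}e)$.

\begin{lemma}\label{Ldec}
For every non-negative functional $\Phi$ of $(B,V)$,
\[
\E[\Phi]=\int_0^\infty\!\!\int_0^\infty\frac{\P_{s,s'}[\Phi\,\omega_t]}{\sqrt{8\pi L^3}}\,\ud s\,\ud s'=\int_0^\infty\frac{\Q_s[\Phi\,\omega_t]}{\sqrt{2\pi L}}\,\ud s .
\]
\end{lemma}

\begin{proof}
Write $\E[\Phi]=\int_0^\infty\E[\Phi\,\omega(y+\min_{[0,t]}B)]\,\ud y$. When the integrand is not zero, let $-s<0$ and $t+s'>t$ be the visits of $B$ to $-y$ closest to $[0,t]$. Their joint density is $h_y(s)h_y(t+s')$, where $h_y$ is the first passage density. Given these times, $B+y$ consists on $[-s,t+s']$ of two independent Bessel(3) bridges, from $0$ to $y$ and from $y$ to $0$. Outside this interval it has Brownian increments. By (A2), integrating in $y$ gives the first formula. Finally,
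\begin{equation}\label{mix}
\Q_s=\int_0^\infty\frac{(s+t)^{1/2}}{2(s+t+s')^{3/2}}\,\P_{s,s'}\,\ud s' ,
\end{equation}
because a meander is the initial part of an excursion conditioned to be long enough. This gives the second formula.
\end{proof}

Put
\[
b_L(u)=\sqrt{2/\pi}\,(1/u-1/L)^{1/2}\mathbf 1_{(0,L)}(u),\qquad S_L(u)=\int a(u-w)b_L(w)\,\ud w .
\]
An excursion of length $L$ has mean $\sqrt{8u(L-u)/(\pi L)}$ at time $u$. The derivative of this mean is $b_L(u)-b_L(L-u)$. Averaging as in \eqref{mix} shows that the mean of a meander of length $L$ has derivative $b_L$.

By (A1) and (A2), under $\P_{s,s'}$ and under $\Q_s$, every $\varphi\in L^2\cap L^\infty$ satisfies
\begin{equation}\label{subG}
\log\text{mean of }\exp\Big\{\int\varphi\,\ud B-\text{mean of}\int\varphi\,\ud B\Big\}\le\frac{\|\varphi\|^2}2 .
\end{equation}
Indeed, this holds for step functions by weak convergence, and extends by approximation. Choose smooth, compactly supported, uniformly bounded functions $a_n$ with $\sum\|a_n-a\|<\infty$. We take $Y_u=\lim_n\int a_n(u-w)\ud B_w$ as the definition of $Y$. By \eqref{subG} the limit exists almost surely under all our laws, so $Y$ is the same measurable functional of $B$ under each of them. Using once more that $a$ is odd,
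\begin{equation}\label{means}
\Q_s[Y_u]=S_L(s+u),\qquad\P_{s,s'}[Y_u]=S_L(s+u)+S_L(s'+t-u).
\end{equation}

The individual terms in \eqref{means} may diverge as $t\to\infty$. The next lemma shows that the differences we need do not.

\begin{lemma}\label{Lmean}
\begin{enumerate}
\item[a)] Under $\P_{s,s'}$, for $u\in[0,t]$, the mean of $Y_u-Y_0$ is at most $C\sqrt{\log(2\jb s\jb{s'}\jb{u^*})}$ in absolute value. For fixed $s,s',u$, the means of $Y_u-Y_0$ and $Y_{t-u}-Y_0$ converge as $t\to\infty$.
\item[b)] Under $\Q_s$, the means of $Y_u-Y_0$ and $Y_t-Y_0-(\kappa_t,b_t)$ are at most $C\sqrt{\log(2+u)}$ and $C\sqrt{\log(2+s)}$ in absolute value. Both converge for fixed $s,u$.
\item[c)] $(\kappa_t,b_t)=O(\sqrt{\log t})$, and $(\kappa_t,b_t)-\Gamma_t/(2\sigma\sqrt{2\pi})$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y>0$ let $\Delta=b_L(\cdot+y)-b_L$. On $[-y,-y+1]\cup[0,1]$ its $L^1$ norm is bounded. On the rest of $(-\infty,y+1]$ its squared $L^2$ norm is at most $C\log(2+y)$. Since $b_L$ is non-increasing on $(0,\infty)$, for $R\ge y+1$ we have
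\[
\int_R^\infty\Delta^2\le b_L(R)\int_R^{R+y}b_L\le Cy/R .
\]
As $a\in L^2\cap L^\infty$, it follows that
\begin{equation}\label{S1}
|S_L(u)-S_L(u')|\le C\sqrt{\log(2+|u-u'|)} .
\end{equation}
The same bounds show that $\Delta$ converges in $L^1+L^2$ as $L\to\infty$. Moreover $a(L-\cdot)\to0$ weakly in $L^2$, and also pointwise and boundedly. Thus, for fixed $u,u'$,
\begin{equation}\label{S2}
S_L(u)-S_L(u')\ \text{converges},\qquad S_L(L+u)-S_L(L+u')\to0 .
\end{equation}

By \eqref{means}, the means of $Y_u-Y_0$ and $Y_{t-u}-Y_0$ under $\P_{s,s'}$ both equal
\[
[S_L(x)-S_L(s)]+[S_L(L-x)-S_L(L-s)],
\]
with $x=s+u$ and $x=s'+u$ respectively. This proves a). It is here that the two ends cancel.

For b), note that $(\kappa_t,b_t)=S_t(t)-S_t(0)$. Also $\|b_L-b_t\|^2\le\frac2\pi\int|(1/u-1/L)^+-(1/u-1/t)^+|\,\ud u=\frac2\pi\log(L/t)$. So we may replace $S_t$ by $S_L$ with an error $O(\sqrt{\log(1+s/t)})$. Then \eqref{S1} and \eqref{S2} apply.

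The first claim of c) follows from \eqref{S1}. For the second, $\int_0^1\kappa_tb_t$ converges. On $[1,t]$ we have $|b_t(u)-\sqrt{2/(\pi u)}|\le t^{-1/2}$, while $\int_0^t|\kappa_t|=o(\sqrt t)$. Integrating by parts, we see that up to a convergent term $(\kappa_t,b_t)$ equals $(2\pi)^{-1/2}\int_1^tu^{-3/2}(\int_0^u\kappa_t)\,\ud u$. We conclude by \eqref{cov} and dominated convergence.
\end{proof}

\begin{lemma}\label{Lpts}
Let $\alpha>0$, $j\le3$ and $-s=u_0\le u_1\le\dots\le u_{j+1}=t+s'$. Then
\[
\P_{s,s'}\big[e^{-\alpha(e_{u_1}+\dots+e_{u_j})}\big]\le CL^{3/2}\prod_{i=0}^j\jb{u_{i+1}-u_i}^{-3/2}.
\]
The oscillation of $e$ on a unit subinterval of $[0,t]$ has exponential moments of all orders, bounded uniformly in the interval and in $s,s',t$. This holds under $\P_{s,s'}$ and under $\Q_s$.
\end{lemma}

\begin{proof}
Write $e$ as the norm of a three-dimensional Brownian bridge. The expectation is $(2\pi L)^{3/2}$ times an integral of $j+1$ heat kernels against $j$ copies of $e^{-\alpha|x|}$. The longest time gap is at least $1$, and we bound its kernel by its supremum. Each remaining kernel, of time $u$ say, integrates against $e^{-\alpha|x|}$ to at most $C\jb u^{-3/2}$. The last claim holds for the bridge, hence for its norm, and passes to $\Q_s$ by \eqref{mix}.
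\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We consider three functionals:
\begin{align*}
&\text{(w)}\quad 0<\tau<p:&&\Phi_t=e^{-\tau\sigma B_t+\tau(Y_t-Y_0)}F(J_t);\\
&\text{(c)}\quad\tau=0:&&\Phi_t=F(J_t);\\
&\text{(i)}\quad\tau=p:&&\Phi_t=e^{-2p(Y_t-Y_0-(\kappa_t,b_t))-p(V_t-V_0)}J_t^{-p}F_0(e^{X_t}J_t).
\end{align*}
In case (i) we assume $F_0(\infty)=\mathbf k>0$, and $J_t$ is defined with $\epsilon_t(t-u)$ in place of $\epsilon_t(u)$.

\begin{proposition}\label{Pcore}
In case (w), $t^{3/2}\E[\Phi_t]$ has a finite positive limit. In cases (c) and (i), so has $t^{1/2}\E[\Phi_t]$.
\end{proposition}

\begin{proof}
We use the first formula of Lemma \ref{Ldec} in case (w), and the second in the other two cases.

\emph{Step 1: domination.} Cover $[0,t]$ by the intervals $[k,k+1]$, with $k\in\{0,\dots,\lfloor t\rfloor-1\}\cup\{t-1\}$. Let $\nu_k$ be the normalised restriction of $\nu$ to $[k,k+1]$, and let $O_k$ be the oscillation of $e$ there. Jensen's inequality gives $J_t^{-p}\le C\exp\{p\int X\,\ud\nu_k\}$. If $\omega_t>0$, then $\min_{[k,k+1]}e\le1$ for some $k$, and on that interval $e\le1+O_k$. Recall that $B_u=e_u-e_0$. In case (w) we obtain, with $\alpha=\sigma\min(\tau,p-\tau)$,
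\[
\Phi_t\,\omega_t\le C\sum_ke^{-\alpha(e_0+e_k+e_t)}R_k,
\]
where
\[
R_k=\exp\Big\{CO_k+\tau(Y_t-Y_0)+p\int(Y_u-Y_0+V_u-V_0)\,\nu_k(\ud u)\Big\}.
\]
Let $D_k=\jb s\jb{s'}\jb{k^*}$. By \eqref{subG} and Lemmas \ref{Lmean} and \ref{Lpts}, under $\P_{s,s'}$,
\[
\|R_k\|_{L^{30}}\le Ce^{C\sqrt{\log2D_k}}\le CD_k^{1/10},\qquad
\big\|e^{-\alpha(e_0+e_k+e_t)}\big\|_{L^{5/4}}\le C(L/t)^{6/5}D_k^{-6/5}.
\]
H\"older's inequality and summation over $k$ yield
\begin{equation}\label{domw}
\|\Phi_t\,\omega_t\|_{L^{6/5}(\P_{s,s'})}\le C(L/t)^{6/5}(\jb s\jb{s'})^{-11/10}.
\end{equation}

In cases (c) and (i), the same argument gives $\Phi_t\omega_t\le C\sum_ke^{-p\sigma(e_0+e_k)}R_k'$. Here Lemma \ref{Lmean} b) shows that $\|R_k'\|_{L^{30}(\Q_s)}\le C(\jb s\jb k)^{1/10}$. By Lemma \ref{Lpts} and \eqref{mix}, for any $\alpha>0$,
\[
\Q_s[e^{-\alpha(e_0+e_k)}]\le C(L/\jb{t-k})^{1/2}(\jb s\jb k)^{-3/2}.
\]
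Since $\sum_k\jb{t-k}^{-2/5}\jb k^{-11/10}\le Ct^{-2/5}$, we get
\begin{equation}\label{domc}
\|\Phi_t\,\omega_t\|_{L^{6/5}(\Q_s)}\le C(L/t)^{2/5}\jb s^{-11/10}.
\end{equation}

As $L\ge t$, the bounds \eqref{domw} and \eqref{domc} allow dominated convergence in Lemma \ref{Ldec}, after multiplication by $t^{3/2}$ and $t^{1/2}$ respectively. They also give uniform integrability. It remains to show that, for fixed $s$ and $s'$, $\Phi_t\omega_t$ converges in law to a variable which is not almost surely zero.

\emph{Step 2: removing the middle.} Now constants may depend on $s,s'$, and $e_0$ has bounded exponential moments. The same use of H\"older's inequality bounds the mean of $e^{-X_u}$, and the probability that $\min_{[u,u+1]}e\le1$, by
\[
C\jb{u^*}^{-11/10}\ \text{ under }\P_{s,s'},\qquad C(t/\jb{t-u})^{2/5}\jb u^{-11/10}\ \text{ under }\Q_s .
\]
So in $J_t$ and $\omega_t$ we may restrict $u$ to $\{u^*\le R\}$ under $\P_{s,s'}$, and to $[0,R]$ under $\Q_s$. The error tends to $0$ in probability as $R\to\infty$, uniformly in $t$.

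\emph{Step 3: convergence at the ends.} The representation of $e$ by a three-dimensional bridge shows that the increments of $B$ in bounded windows around $0$ and $t$ converge jointly in law. Under $\P_{s,s'}$, the two ends of the excursion become independent Bessel(3) processes. Under $\Q_s$, we condition on $s'/t$ in \eqref{mix}; the limit is a Bessel(3) process near $0$ and an independent Brownian motion near $t$. The restrictions of $V$ to the two windows converge to independent copies.

Write $Y_u$ as its mean plus a centred variable. The means enter only through the differences of Lemma \ref{Lmean}, which converge, and do so boundedly on the windows. In the centred variable, replace $a$ by $a_n$. By \eqref{subG} the error is sub-Gaussian with parameter $\|a-a_n\|$, uniformly in $u$ and $t$. After this replacement we have a continuous functional of bounded windows of $B$, minus its mean. That mean converges, again by \eqref{subG}.

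Thus, for fixed $R$ and $n$, the approximations of $J_t$, of $\omega_t$ and of the exponential factor in $\Phi_t$ converge jointly in law. The errors are uniformly small in probability when $R$, and then $n$, is large. Since the Prokhorov metric is complete, the three variables themselves converge jointly in law.

The limit of $J_t$ is positive, because Jensen's inequality on $[0,1]$ bounds the mean of $1/J_t$. The exponential factor also has a positive limit, as its logarithm is tight. The limit of $\omega_t$ is positive with positive probability. Indeed, it is $\omega$ evaluated at the smallest of one or two future infima of Bessel(3) processes. Finally, in case (i), $e_t$ is of order $\sqrt t$ and $Y_t-Y_0$ is $O(\sqrt{\log t})$ in probability. So $X_t\to\infty$ and $F_0(e^{X_t}J_t)\to\mathbf k$ in probability. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
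Parts ii) and iii)-c) follow from \eqref{CM}, \eqref{norm} and Proposition \ref{Pcore}.

For iii)-b), write $F(x)=x^{-p}F_0(x)$ in \eqref{CM} and reverse time by \eqref{rev}. The expectation in \eqref{CM} becomes $e^{-2p(\kappa_t,b_t)}\E[\Phi_t]$, with $\Phi_t$ as in case (i). Proposition \ref{Pcore} and Lemma \ref{Lmean} c) give the result.

For the other two parts, note that $X_u/u\to0$ almost surely, by Gaussian tail bounds on unit intervals and the Borel--Cantelli lemma. In i), $I_t\uparrow I_\infty<\infty$. Moreover $F(I_t)\le CI_1^{-p}$, which is integrable by Jensen's inequality.

In iii)-a), time reversal followed by the tilt $e^{p\xi_t}$ gives
\[
\EF(t)=\E[e^{p\xi_t}]\,\E\big[\hat I_t^{-p}F_0(e^{-\hat\xi_t}\hat I_t)\big],\qquad\hat I_t=\int_{[0,t]}e^{\hat\xi_u}\nu(\ud u),
\]
where $\hat\xi_u=\xi_u+p\Cov(X_u,X_t)$. By \eqref{cov}, $\hat\xi_u\le X_u-(\mu-p\sigma^2)u+C\sqrt u+C$. Also $v(t)-v(t-u)\to\sigma^2u$, so $\Cov(X_u,X_t)\to(v(u)+\sigma^2u)/2$. Hence $\hat I_t$ converges almost surely to the integral in the statement, and $\hat\xi_t\to-\infty$. The interval $[0,1]$ again provides an integrable bound for $\hat I_t^{-p}$.
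\end{proof}

\subsection{Proof of Theorem \ref{T2}}
From now on the environment is positively correlated. Then $g$ is concave, increasing, Lipschitz and $o(t)$. The spectral density is
\[
f(\lambda)=\sigma^2-2\int(1-\cos\lambda u)\,r(\ud u)\in[0,\sigma^2].
\]
Since $\int_0^\infty(1-\cos\lambda u)(1-\cos\lambda u')\lambda^{-2}\ud\lambda=\frac\pi2(u\wedge u')$, Tonelli's theorem gives
\[
\int_0^\infty\frac{(\sigma^2-f(\lambda))^2}{\lambda^2}\,\ud\lambda=2\pi\iint(u\wedge u')\,r(\ud u)r(\ud u')=2\pi\int_0^\infty\bar r^2 .
\]
So {\bf(H)} is equivalent to \eqref{L2}.

Next, $\Cov(X_u,X_t)-\sigma^2u=-\frac12(g(u)+g(t)-g(t-u))$, and $0\le g(t)-g(t-u)\le ug(t)/t$ by concavity. Under \eqref{L2} we have $g(t)=o(\sqrt t)$. This gives ii), because $\int_0^\infty g(u)u^{-3/2}\ud u=8\int\sqrt u\,r(\ud u)$.

By Theorem \ref{T1}, it remains to prove the last assertion of i). Let $0<\tau<p$ and let $F$ be bounded, so that $F(x)\le C(1+x)^{-p}$. We do not assume {\bf(H)} any more.

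\emph{Step 1: conditioning on the endpoint.} Let $\chi_u=\Cov(X_u,X_t)/v(t)$, which lies in $[0,1]$ for $u\in[0,t]$ by convexity of $v$. The process $\tilde X_u=X_u-\chi_uX_t$ is independent of $\xi_t$, and $\xi_u=\tilde X_u+m_u+\chi_u\xi_t$. Here $m_u=\mu(t\chi_u-u)$, that is,
\begin{equation}\label{m}
m_u=\frac{\tau_t}2G_t(u),\qquad G_t(u)=g(t-u)-g(u)-\Big(1-\frac{2u}t\Big)g(t),\qquad\tau_t=\frac{\mu t}{v(t)}\to\tau .
\end{equation}
Note that $m_{t-u}=-m_u$ and $|m_u|\le Cg(u^*)$. The function $G_t(u)$ is uniformly Lipschitz in $u$ and $t$. The density of $\xi_t$ is
\begin{equation}\label{dens}
(2\pi v(t))^{-1/2}\rho_t\exp\{-\tau_ty-y^2/2v(t)\}.
\end{equation}

Let $\mathcal G_t=\{0\}\cup\{t-k:k=0,\dots,\lfloor t\rfloor\}$ and $N_t=-\min_{\mathcal G_t}(\tilde X+m)\ge0$. On $\{\xi_t=y\}$ we have $\min_{\mathcal G_t}\xi\le\min(0,y,y^+-N_t)$. Integrating against \eqref{dens} gives, with $\alpha=\frac12\min(\tau,p-\tau)$,
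\[
\E\big[e^{p\min_{\mathcal G_t}\xi}\big]\le C\rho_tt^{-1/2}\E[e^{-\alpha N_t}].
\]
If $\nu$ is counting measure, $F(I_t)\le Ce^{p\min_{\mathcal G_t}\xi}$. If $\nu$ is Lebesgue measure, $I_t$ is an average of sums over shifted lattices. Convexity of $(1+x)^{-p}$ then gives $F(I_t)\le C\int_{t-1}^te^{p\min_{\mathcal G_{t'}}\xi}\ud t'$. As $\log\rho_t$ is Lipschitz for large $t$, in both cases
\begin{equation}\label{up}
\EF(t)\le C\rho_t\,t^{-1/2}\sup_{t'\in[t-1,t]}\E[e^{-\alpha N_{t'}}].
\end{equation}
By antisymmetry, there is a point of $\mathcal G_t$ at which $m\le-\|m\|_\infty+C$. Using only this point, we obtain
\begin{equation}\label{onept}
\E[e^{-\alpha N_t}]\le C\exp\{-\theta\|m\|_\infty+\theta^2\sigma^2t/2\},\qquad0\le\theta\le\alpha .
\end{equation}

\emph{Step 2: a first bound on $g$.} Suppose, for a contradiction, that \eqref{L2} fails and $\liminf t^{3/2}\EF(t)/\rho_t>0$. By \eqref{up},
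\begin{equation}\label{contra}
\sup_{t'\in[t-1,t]}\E[e^{-\alpha N_{t'}}]\ge c/t\qquad\text{for all large integers }t .
\end{equation}
Taking $\theta=t^{-1/2}$ in \eqref{onept}, we get $\|G_t\|_\infty\le C\sqrt t\log t$ for all large real $t$. Put $d(z)=g(z)/z-g(2z)/(2z)$. A direct computation gives
\[
3G_{3z}(z)+G_{4z}(z)=2z\,(d(2z)-2d(z)).
\]
Thus $d(z)=\frac12d(2z)+O(z^{-0.45})$. Since $d$ is bounded, iteration gives $d(z)=O(z^{-0.45})$. Finally $g(z)/z=\sum_{j\ge0}d(2^jz)$, so
\begin{equation}\label{g55}
g(z)=O(z^{0.55}).
\end{equation}

\emph{Step 3: comparison with a Brownian bridge.} Let $X'$ be independent of $X$, with spectral density $\sigma^2-f$ and hence variance $g$. Then $X+X'$ is a Brownian motion of variance $\sigma^2$. Its bridge on $[0,t]$ is
\begin{equation}\label{eta}
\eta=\tilde X+D,\qquad D_u=X'_u-\frac utX'_t+\frac{m_u}{\mu t}X_t .
\end{equation}
The process $D$ is independent of $\tilde X$, and $\Var D_u\le Cg(u^*)$.

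Let $\psi(u)=\jb{u^*}^{1/3}-1$. By \eqref{g55} and a union bound, for $K$ large, $D\ge-K(\psi+1)$ on $\mathcal G_t$ with probability at least $1/2$. The difference between $\eta$ and its linear interpolation on $\mathcal G_t$ is independent of the values of $\eta$ on $\mathcal G_t$. It satisfies the same lower bound on all of $[0,t]$ with probability at least $1/2$. Set
\[
\Pi_x(\theta,K)=\P\big(\eta+\theta m+K\psi\ge-x\text{ on }[0,t]\big).
\]
Since $m$ is Lipschitz, we obtain, after enlarging $K$,
\begin{equation}\label{comp}
\P(N_t\le x)\le4\,\Pi_{x+K}(1,K),\qquad x\ge0 .
\end{equation}
Of the assumptions made in Step 2, only \eqref{g55} was used here.

\emph{Step 4: convexity.} By (A1), $\Pi_x$ is log-concave. By time reversal it is even in $\theta$. Hence $\Lambda_x(\theta):=\log(\Pi_x(\theta,0)/\Pi_x(0,0))$ is concave, even and non-positive, and
\begin{equation}\label{mid}
\Pi_x(1,K)\,\Pi_x(0,-K)\le\Pi_x(\tfrac12,0)^2 .
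\end{equation}
Let $\E_x$ denote expectation given $\min\eta\ge-x$. This event has probability $\Pi_x(0,0)\le Cx^2/t$. By (A2), we can couple the conditioned bridge with an excursion $e=|W|$ of length $t$, where $W$ is a three-dimensional bridge, in such a way that
\begin{equation}\label{coup}
\sigma e-2x\le\eta\le\sigma e .
\end{equation}
For $\varphi$ vanishing at $0$ and $t$, with $\varphi''$ a finite measure, put $\|\varphi\|_*^2=\sigma^{-2}\int_0^t\varphi'^2$ and $\ell_\varphi(\eta)=-\sigma^{-2}\int\eta_u\,\varphi''(\ud u)$. The Cameron--Martin formula reads
\[
\P(\eta+\varphi\ge-x)=\Pi_x(0,0)\,\E_x\big[e^{\ell_\varphi-\|\varphi\|_*^2/2}\big].
\]
Take $\varphi=-K\psi$. The function $\psi$ is concave, and both $\|\psi\|_*$ and $\int\sqrt{u^*}\,|\psi''|(\ud u)$ are bounded. So \eqref{coup} and Jensen's inequality give $\Pi_x(0,-K)\ge c\,\Pi_x(0,0)$, uniformly in $x$ and $t$. Together with \eqref{comp} and \eqref{mid}, this yields
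\begin{equation}\label{sum}
t\,\E[e^{-\alpha N_t}]\le C\sum_{x\in\mathbb N}e^{-\alpha x}(x+K)^2\exp\{2\Lambda_{x+K}(\tfrac12)\}.
\end{equation}

\emph{Step 5: conditioning strictly reduces the variance.} By \eqref{m},
\[
\ell_m(\eta)=\tau_t\sigma^{-2}\int_{(0,t)}(\eta_{t-u}-\eta_u)\,r(\ud u).
\]
Let $k(u,u')=u\wedge u'-uu'/t$ and $P_t=\int_{(0,t)}u\,r(\ud u)$. With integrals over $(0,t)^2$, put
\[
A_t=\iint k(u,u')\,r(\ud u)r(\ud u')=\int_0^t\frac{P_z^2}{z^2}\,\ud z,\qquad
A_t'=\iint k(u,t-u')\,r(\ud u)r(\ud u')\le\frac{P_t^2}t .
\]
The unconditioned variance of $\ell_m(\eta)$ is $\|m\|_*^2=2\tau_t^2\sigma^{-2}(A_t-A_t')$. On the other hand, $\ell_m(\sigma|W|)$ is an even function of $W$. Its squared Lipschitz constant is at most $2\tau_t^2\sigma^{-2}(A_t+A_t')$, since taking the pointwise norm of a path does not increase its Cameron--Martin norm. By (A3),
\begin{equation}\label{var}
\Var\ell_m(\sigma e)\le\tau_t^2\sigma^{-2}(A_t+A_t').
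\end{equation}

As \eqref{L2} fails, $A_t\uparrow\infty$. As $P_t\le g(t)$, \eqref{g55} gives $A_t=O(t^{0.1})$. If $P_t^2/t>A_t/5$ held for all large $t$, we would have $(\log A_t)'\ge1/(5t)$ almost everywhere, which is impossible. So $P_t^2/t\le A_t/5$ along some sequence $t_n\to\infty$. Since $P$ is non-decreasing, $A_t'\le A_t/4$ on $T=\bigcup_n[t_n-2,t_n]$, after discarding finitely many $n$.

Fix $x$ and let $t\to\infty$ in $T$. Then $\|m\|_*\to\infty$, and the right-hand side of \eqref{var} is at most $\frac56\|m\|_*^2$. By \eqref{coup}, $\ell_m(\eta)-\ell_m(\sigma e)$ is bounded. So under $\E_x$ the variable $\hat\ell=\ell_m/\|m\|_*$ eventually has variance at most $0.9$. It is centred, by time reversal. Since $\Lambda_x\le0$, it satisfies $\E_x[e^{z\hat\ell}]\le e^{z^2/2}$ for all $z$. Taylor's formula therefore gives, for a small absolute constant $z_0>0$,
\[
\Lambda_x(z_0/\|m\|_*)=\log\E_x[e^{z_0\hat\ell}]-z_0^2/2\le-z_0^2/40 .
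\]
By concavity, $\Lambda_x(\frac12)\le-z_0\|m\|_*/80\to-\infty$. Dominated convergence in \eqref{sum} shows that $t\,\E[e^{-\alpha N_t}]\to0$ along $T$. This contradicts \eqref{contra} at $t=\lfloor t_n\rfloor$, and ends the proof. \qed

\subsection{Proof of Theorem \ref{T3}}
We keep the notation of the previous proof. Now $g(u)\sim2c_0u^{1-\delta}/(1-\delta)$, and $|m'_u|\le C\jb{u^*}^{-\delta}$.

\emph{A lower bound.} Put $M=(\log t)^{2/5}$ if $\delta=1/2$, and $M=t^{1/2-\delta}$ otherwise. Let
\[
H(u)=M\big(\jb{u^*}^{1/2-\delta/4}-1\big),\qquad\mathcal A=\{\eta+m\ge H-1\text{ on }[0,t]\}.
\]
Then $\|H\|_*\le CM$. With $w=(1-\delta)/(1-\delta/2)<1$, the weighted inequality of arithmetic and geometric means gives
\[
M^2+H(u)/2\ge cM^{2-w}\jb{u^*}^{(1-\delta)/2}.
\]
We have $\Var D_u\le C\jb{u^*}^{1-\delta}$ and $\Var(D_u-D_{u'})\le C|u-u'|$. Gaussian tail bounds on unit intervals then show that $D\le M^2+H/2$ on $[0,t]$, except with probability $Cte^{-cM^{4-2w}}$.

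If this event and $\mathcal A$ both occur, and $\xi_t\in[0,1]$, then \eqref{eta} gives $\xi\ge H/2-M^2-1$. Hence $I_t\le Ce^{M^2}$. The inequality $\tilde X+m\ge H/2-M^2-1$ is all that is needed for this, and it is independent of $\xi_t$. So \eqref{dens} yields
\begin{equation}\label{low}
\EF(t)\ge c\rho_t\,t^{-1/2}e^{-qM^2}\big(\P(\mathcal A)-Cte^{-cM^{4-2w}}\big).
\end{equation}
We also use the following consequence of the Cameron--Martin formula and the Cauchy--Schwarz inequality:
\begin{equation}\label{CS}
\P(\eta+\varphi\in E)\ge\P(\eta\in E)^2e^{-\|\varphi\|_*^2}.
\end{equation}

\emph{Proof of ii).} Here $\|m\|_*\le CM$ and $\P(\min\eta\ge-1)\ge c/t$. So \eqref{CS} gives $\P(\mathcal A)\ge e^{-CM^2}$. Since $4-2w>2$, the lower bound follows from \eqref{low}.

For the upper bound, $G_t(\eps t)/g(t)\to(1-\eps)^{1-\delta}-\eps^{1-\delta}-1+2\eps$, which is negative for small $\eps$. Thus $\|m\|_\infty\ge ct^{1-\delta}$. We conclude by \eqref{up} and \eqref{onept}, with $\theta$ a small multiple of $t^{-\delta}$.

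\emph{Proof of i).} The process
\[
U_z=\frac{\eta_u}{\sigma\sqrt{u(t-u)/t}},\qquad z=\log\frac u{t-u},
\]
is the stationary Ornstein--Uhlenbeck process of (A5). Fix a small $\eps>0$ and put $u_0=(\log t)^{10}$. By \eqref{m}, uniformly on $[u_0,\eps t]$,
\[
\frac{-m_u}{\sigma\sqrt{u(t-u)/t}}=\gamma+O(\sqrt\eps)+o(1).
\]
On the mirror interval $[t-\eps t,t-u_0]$ the same holds with $-\gamma$. On both intervals $\psi$, $H$ and $(\log t)^2$ are $o(\sqrt{u^*})$. Each has length $(1+o(1))\log t$ in the variable $z$.

For the upper bound, $\E[e^{-\alpha N_t}]\le\P(N_t\le(\log t)^2)+e^{-\alpha(\log t)^2}$. Since \eqref{g55} holds, we may apply \eqref{comp}. We keep only the constraints on the two intervals, and use the Markov property and the operator norm in (A5). This gives
\[
\E[e^{-\alpha N_t}]\le t^{-\vartheta(\gamma-C\sqrt\eps)-\vartheta(-\gamma-C\sqrt\eps)+o(1)} .
\]

For the lower bound, $\eta$ has non-negative covariances. By (A4), $\P(\mathcal A)$ is at least the product of the corresponding probabilities on the five intervals cut out by $u_0$, $\eps t$, $t-\eps t$ and $t-u_0$.

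The central interval contributes at least a constant depending on $\eps$, by scaling. For $[0,u_0]$, apply \eqref{CS} with $\varphi=m-H$ on $[0,u_0]$, continued linearly to $\varphi(t)=0$. Then $\|\varphi\|_*^2=O(\log u_0+M^2)=o(\log t)$, and $\P(\min_{[0,u_0]}\eta\ge-1)\ge cu_0^{-1/2}$. So this interval contributes $t^{-o(1)}$, and so does $[t-u_0,t]$. By (A5), the two remaining intervals give
\[
\P(\mathcal A)\ge t^{-\vartheta(\gamma+C\sqrt\eps)-\vartheta(-\gamma+C\sqrt\eps)-o(1)} .
\]
In \eqref{low} we have $M^2=o(\log t)$ and $M^{4-2w}=(\log t)^{16/15}$. Letting $\eps\to0$ in \eqref{up} and \eqref{low} proves the formula.

Finally, $\vartheta$ is convex by (A1) and (A5), so $\vartheta(\gamma)+\vartheta(-\gamma)\ge1$. Equality for some $\gamma>0$ would make $\vartheta$ affine on $[-\gamma,\gamma]$, hence on $\R$ by analyticity. This is impossible for a positive unbounded function. As $\vartheta$ is continuous and $\vartheta(\gamma)\to\infty$ when $\gamma\to\infty$, the last claim follows. \qed

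\section{Appendix}

We state here the classical results used above. Those stated for vectors extend to continuous Gaussian processes by approximation.

\medskip\noindent{\bf(A1)} (Pr\'ekopa, Brascamp--Lieb; see \cite{BL}.) Marginals of log-concave functions are log-concave. Suppose a Gaussian vector is conditioned on a convex set of positive probability. Then each linear functional $\ell$ satisfies $\E[e^{\ell-\E\ell}]\le e^{\varsigma^2/2}$ under the conditional law, where $\varsigma^2$ is its unconditioned variance.

\medskip\noindent{\bf(A2)} (See \cite{RY,DIM}.) Let $h_y(s)=y(2\pi s^3)^{-1/2}e^{-y^2/2s}$. Brownian motion started from $y$, given that it first hits $0$ at time $s$, is a Bessel(3) bridge. The excursion of length $L$ is the norm of a three-dimensional Brownian bridge $W$ from $0$ to $0$. Its value at time $s$ has density $\sqrt{8\pi L^3}\,h_y(s)h_y(L-s)$ in $y$, and given this value it consists of two independent Bessel(3) bridges.

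The excursion and the meander are the weak limits, as $x\downarrow0$, of the Brownian bridge and of Brownian motion conditioned to stay above $-x$. For $x>0$, the conditioned bridge plus $x$ is a Bessel(3) bridge from $x$ to $x$. It can be written as $|W+\phi|$, where $\phi$ is an independent random affine function of norm $x$ at both endpoints.

\medskip\noindent{\bf(A3)} An even, $K$-Lipschitz function of a standard Gaussian vector has variance at most $K^2/2$. Indeed, its expansion in Hermite polynomials has no term of degree one.

\medskip\noindent{\bf(A4)} (Pitt \cite{Pi}.) Increasing events of a Gaussian vector with non-negative covariances are positively correlated.

\medskip\noindent{\bf(A5)} (See \cite{B,U}.) Let $U$ be the stationary Gaussian process with covariance $e^{-|z-z'|/2}$. Its semigroup killed below $\gamma$ has norm $e^{-\vartheta(\gamma)T}$ at time $T$ on $L^2$ of the standard Gaussian measure, and $\P(\min_{[0,T]}U\ge\gamma)=e^{-(\vartheta(\gamma)+o(1))T}$. The number $\vartheta(\gamma)>0$ is the simple lowest Dirichlet eigenvalue of $-\frac12\partial_x^2+\frac18(x+\gamma)^2-\frac14$ on $(0,\infty)$. It is therefore real analytic in $\gamma$, and at least $\gamma^2/8-1/4$ for $\gamma\ge0$.

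\begin{thebibliography}{99}
\bibitem{ABKV} V.~I. Afanasyev, C. B\"oinghoff, G. Kersting and V.~A. Vatutin. Limit theorems for weakly subcritical branching processes in random environment. \emph{J. Theoret. Probab.} 25 (2012).
\bibitem{ADGP} F. Aurzada, A. Devulder, N. Guillotin-Plantard and F. P\`ene. Random walks and branching processes in correlated Gaussian environment. \emph{J. Stat. Phys.} 166 (2017).
\bibitem{BH} C. B\"oinghoff and M. Hutzenthaler. Branching diffusions in random environment. \emph{Markov Process. Related Fields} 18 (2012).
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22 (1976).
\bibitem{B} L. Breiman. First exit times from a square root boundary. \emph{Proc. Fifth Berkeley Symp.}, Vol.~II (1967).
\bibitem{CG} X. Chen and N. Guillotin-Plantard. Branching processes in correlated random environment. arXiv:1903.11338.
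\bibitem{DIM} R. Durrett, D. Iglehart and D. Miller. Weak convergence to Brownian meander and Brownian excursion. \emph{Ann. Probab.} 5 (1977).
\bibitem{GKV} J. Geiger, G. Kersting and V.~A. Vatutin. Limit theorems for subcritical branching processes in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003).
\bibitem{GLL} I. Grama, R. Lauvergnat and \'E. Le Page. The survival probability of critical and subcritical branching processes in finite state space Markovian environment. arXiv:1708.00233.
\bibitem{GQX} I. Grama, J.-F. Quint and H. Xiao. Conditioned limit theorems for hyperbolic dynamical systems. arXiv:2110.09838.
\bibitem{GL} Y. Guivarc'h and Q. Liu. Propri\'et\'es asymptotiques des processus de branchement en environnement al\'eatoire. \emph{C. R. Acad. Sci. Paris} 332 (2001).
\bibitem{KT} K. Kawazu and H. Tanaka. On the maximum of a diffusion process in a drifted Brownian environment. \emph{S\'eminaire de Probabilit\'es XXVII} (1993).
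\bibitem{LX} Z. Li and W. Xu. Asymptotic results for exponential functionals of L\'evy processes. \emph{Stochastic Process. Appl.} 128 (2018).
\bibitem{MM} B. Mallein and P. Mi{\l}o\'s. Brownian motion and random walk above quenched random wall. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).
\bibitem{MMNU} M. Mandjes, P. Mannersalo, I. Norros and M. van Uitert. Large deviations of infinite intersections of events in Gaussian processes. \emph{Stochastic Process. Appl.} 116 (2006).
\bibitem{M} G.~M. Molchan. Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math. Phys.} 205 (1999).
\bibitem{PPS} S. Palau, J.~C. Pardo and C. Smadi. Asymptotic behaviour of exponential functionals of L\'evy processes with applications to random processes in random environment. arXiv:1601.03463.
\bibitem{PS} P. Patie and M. Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.} 23 (2018).
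\bibitem{Pi} L.~D. Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.} 10 (1982).
\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{U} K. Uchiyama. Brownian first exit from and sojourn over one sided moving boundary and application. \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980).
\end{thebibliography}

\end{document}
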